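\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Dimension-free bounds on the Wasserstein spectral gap\\
for Fokker-Planck equations with monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the best rate $C_W$ at which solutions of a Fokker-Planck equation with a monotone, non-gradient drift approach equilibrium in Wasserstein distance, when no prefactor is allowed. If the symmetric part of the Jacobian of the drift lies between $0$ and $L$, then in every dimension
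$$
c\,\frac{\rho\,\tau}{L\log(4L/\tau)}\le C_W\le\min(\rho,\tau).
$$
Here $c$ is a numerical constant, $\rho$ is the Talagrand constant of the equilibrium and $\tau$ is the rate seen by its translates. The dependence on $L$ is optimal up to logarithms. We also give a dimension-free form of the criterion of Bolley, Gentil and Guillin for the $WJ$ inequality. The proofs rest on a new inequality, by which the diffusion term controls the distance from an optimal transport plan to a mixture of translations.
\end{abstract}

\section*{Introduction}

Let $A$ be a vector field on $\R^n$ and let $\nu=e^{-V}dx$ be a stationary probability measure of the Fokker-Planck equation
\begin{equation}\label{FP}
\partial_t\mu_t=\nabla\cdot(\nabla\mu_t+\mu_tA).
\end{equation}
This paper is about the largest constant $C_W$ such that every solution with a finite second moment satisfies
\begin{equation}\label{decay}
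W_2(\mu_t,\nu)\le e^{-C_Wt}\,W_2(\mu_0,\nu),\qquad t\ge0 .
\end{equation}
It is the spectral gap in Wasserstein distance studied by F.~Bolley, I.~Gentil and A.~Guillin \cite{BGG}.

Write $\nabla^SA$ for the symmetric part of the Jacobian matrix of $A$. If $\nabla^SA\ge\lambda\,\Id$, the synchronous coupling gives $C_W\ge\lambda$. For the distance between two arbitrary solutions this bound cannot be improved \cite{RS}. It was shown in \cite{BGG} that the diffusion term does improve it when one of the solutions is $\nu$. The tool is a functional inequality between $W_2^2$ and its dissipation, called $WJ$, and two criteria were obtained.

The first one \cite[Prop.~2.5]{BGG} gives the rate $(\rho+\lambda_1+2\lambda_2)/2$ when $\nu$ satisfies Talagrand's inequality with constant $\rho$, $\nabla^2V\ge\lambda_1\Id$ and $\nabla^S(A-\nabla V)\ge\lambda_2\Id$. This determines $C_W$ within a factor $2$ when $A$ is the gradient of a convex function. For other drifts it requires second order information on $V$, which is usually unknown. The second criterion \cite[Prop.~3.4]{BGG} is the main result of that paper. It gives a positive rate when $A$ is monotone and $\nabla^SA\ge K\,\Id$ outside a ball of radius $R$. The constant depends on the dimension and on the extrema of $V$ on the ball of radius $3R$.

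The method was extended to granular media equations in \cite{BGG2}. Most later work on drifts that are not uniformly monotone allows a prefactor larger than $1$ in \eqref{decay}, or in the corresponding estimate for two solutions. We refer to \cite{CG,Eb,W20,Mo1,Mo2}, and to \cite{Lu} for recent dimension-free results on gradient drifts. Such estimates do not bound $C_W$ from below. For instance, let $A(x_1,x_2)=(-x_2,x_1+x_2)$. This drift is monotone, $\nu$ is Gaussian, and $W_2$ decays at rate $1/2$ up to a prefactor. Yet $C_W=0$: if $\mu_0$ is a translate of $\nu$ along the first axis, then $W_2(\mu_t,\nu)$ has zero derivative at $t=0$.

\medskip

The example points to an obstruction coming from translations, which is measured by
\begin{equation}\label{tau}
\tau(A)=\inf_{a\ne0}\frac1{|a|^2}\int\big(A(x+a)-A(x)\big)\cdot a\,d\nu(x).
\end{equation}
Talagrand's inequality is a second obstruction. Our main result, Theorem~\ref{main}, says that there is no other, even in high dimension. If $0\le\nabla^SA\le L\,\Id$ and $\tau=\tau(A)$, then
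\begin{equation}\label{twosided}
c\,\frac{\rho\,\tau}{L\log(4L/\tau)}\le C_W\le\min(\rho,\tau)
\end{equation}
with a numerical constant $c>0$. Nothing is assumed on the antisymmetric part of $\nabla A$ or on the derivatives of $V$, and $\nabla^SA$ may be degenerate at every point. The lower bound extends to superlinear and to slightly non-monotone drifts (Theorem~\ref{general}). Under the hypotheses of \cite[Prop.~3.4]{BGG} the same method gives the $WJ$ inequality for the stationary measure with the constant
$$
c\,\min(K,R^{-2})\,\nu(|x|\ge3R),
$$
whatever the dimension (Theorem~\ref{ball}).

In view of the gradient case, one would hope that $C_W$ is comparable to $\min(\rho,\tau)$ for all monotone drifts. This is false: Proposition~\ref{sharp} shows that the power of $L$ in \eqref{twosided} is the right one. We do not know whether the logarithm in \eqref{twosided} can be removed.

\medskip

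The proof of \cite[Prop.~3.4]{BGG} integrates the diffusion term along rays. We show instead that this term bounds the squared distance between the optimal plan and a mixture of translation plans (Theorem~\ref{decoupling}). Bounds of a similar diffusion term by the distance to a single translation, for weaker costs, appear in \cite{BK,CE}. Mixtures of translates were used in \cite{ELS} to describe near equality in the Gaussian logarithmic Sobolev inequality. We build the mixture by conditioning on a noisy observation, an idea taken from \cite{El,EM}.

Section~\ref{s1} fixes the notation and collects known tools. In Section~\ref{s2} we state the main theorem and prove its upper bound. Section~\ref{s3} contains the criteria for the $WJ$ inequality, the examples showing their optimality, and the two longer proofs.

\section{Framework}\label{s1}

Throughout, $A$ is a $\mathcal C^1$ vector field with $\nabla^SA\ge\lambda\,\Id$ for some $\lambda\in\R$. It is \emph{monotone} if one can take $\lambda=0$. We put
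$$
m_A(x,y)=(A(x)-A(y))\cdot(x-y).
$$
The equation $dX_t=\sqrt2\,dB_t-A(X_t)\,dt$ has global solutions, with semigroup $(P_t)$ and generator $\cL=\Delta-A\cdot\nabla$. The solution of \eqref{FP} is $\mu_t=\mu_0P_t$. We assume that there is an invariant probability measure $\nu$ with a finite second moment. The measures $\nu$ and $\mu_t$, $t>0$, have positive and locally H\"older densities \cite{BKRS}. The letters $c,c_1,c_2,\dots$ denote positive numerical constants, and $c$ may change from one statement to the next. Standard Gaussian measures are denoted by $\gamma$.

\medskip

Let $H(\mu|\nu)$ be the relative entropy, and write $\Ent f=H(f\nu|\nu)$ for a probability density $f$. The \emph{Talagrand constant} $\rho\ge0$ of $\nu$ is the largest number such that
$$
\frac\rho2\,W_2^2(\mu,\nu)\le H(\mu|\nu)\qquad\text{for all }\mu .
$$
By truncation it is enough to check this for $\mu=f\nu$ with $\log f$ bounded. For bounded $g$ it gives
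\begin{equation}\label{dual}
\int\exp\Big(\inf_y\big\{g(y)+\tfrac\rho2|x-y|^2\big\}\Big)\,d\nu(x)\le\exp\int g\,d\nu .
\end{equation}
The constant $\rho$ is at least the logarithmic Sobolev constant and at most the Poincar\'e spectral gap of $\nu$ \cite{OV,BGL}. If $\rho>0$, all moments of $\nu$ are finite.

Call a function $\varphi$ \emph{admissible} if it is $\mathcal C^2$, $\nabla^2\varphi>0$ everywhere, and $\nabla\varphi\in L^2(\nu)$. The map $\nabla\varphi$ is then optimal from $\nu$ to $\nabla\varphi\#\nu$. As in \cite{BGG} we set
$$
D(\varphi)=\int\tr\big(\nabla^2\varphi+(\nabla^2\varphi)^{-1}-2\,\Id\big)\,d\nu\ge0,\qquad
J(\varphi)=D(\varphi)+\int m_A(x,\nabla\varphi(x))\,d\nu .
$$
We let $C_J$ be the best constant in the $WJ$ inequality
$$
C_J\int|\nabla\varphi(x)-x|^2d\nu\le J(\varphi),\qquad\varphi\text{ admissible}.
$$
Suppose $\mu$ has a finite second moment and a positive, locally H\"older density. By Caffarelli's regularity theory, in the form given in \cite{CF}, the Brenier map from $\nu$ to $\mu$ is a $\mathcal C^1$ diffeomorphism of $\R^n$, so its potential is admissible. A positive lower bound on $C_J$ is therefore a $WJ$ inequality in the sense of \cite{BGG}.

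\medskip

We use three known properties of the semigroup. The synchronous coupling gives
\begin{equation}\label{sync}
W_2(\mu P_t,\mu'P_t)\le e^{-\lambda t}\,W_2(\mu,\mu').
\end{equation}
Wang's Harnack inequality \cite{W97,W13} states that, for bounded $f\ge0$,
\begin{equation}\label{harnack}
(P_tf(x))^2\le P_t(f^2)(y)\,\exp\Big(\frac{\lambda\,|x-y|^2}{e^{2\lambda t}-1}\Big).
\end{equation}
For $\lambda=0$ the exponent is $|x-y|^2/(2t)$, and \eqref{harnack} implies $\Lip(P_tf)\le\|f\|_\infty/\sqrt{2t}$ for all bounded $f$. The third property is the following, where $\sigma_t^2=2\int_0^te^{-2\lambda s}ds$.

\begin{lem}\label{image}
The measure $P_t(x,\cdot)$ is a weak limit of measures $\Phi_N\#\gamma$, where $\Phi_N:\R^{nN}\to\R^n$ is $\mathcal C^1$ and $\sigma_t$-Lipschitz.
\end{lem}

\begin{proof}
For a continuous path $b$ with $b_0=0$, the equation $x_s=x+\sqrt2\,b_s-\int_0^sA(x_r)\,dr$ has a global solution, which depends continuously on $b$ in the uniform norm. For absolutely continuous paths $b,b'$, Gronwall's lemma gives
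$$
|x_t-x'_t|\le\sqrt2\int_0^te^{-\lambda(t-s)}|\dot b_s-\dot b'_s|\,ds\le\sigma_t\|\dot b-\dot b'\|_{L^2}.
$$
Take for $b$ the polygonal interpolation of $B$ with step $t/N$. Let $\Phi_N$ be $x_t$, seen as a function of the normalized increments of $B$.
\end{proof}

Talagrand's inequality \cite{Ta} passes to Lipschitz images and to weak limits \cite{DGW}. Hence
\begin{equation}\label{local}
W_2^2(\mu,P_t(x,\cdot))\le2\sigma_t^2H(\mu|P_t(x,\cdot)),\qquad
P_t(e^f)\le e^{P_tf+\sigma_t^2\Lip(f)^2/2}.
\end{equation}

We also record a standard consequence of hypercontractivity. Norms are taken with respect to $\nu$.

\begin{lem}\label{sdpi}
If $\|P_t\|_{2\to4}\le1$, then $\Ent(P_tf)\le\frac23\Ent f$ for every probability density $f$ with $\log f$ bounded.
\end{lem}

\begin{proof}
The adjoint $P_t^*$ is a Markov operator with $\|P_t^*\|_{4/3\to2}\le1$. Let $g=P_tf$, so that $\|P_t^*(g^{3/4})\|_2\le1$. By Jensen's inequality and the variational formula for the entropy,
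$$
\tfrac34\Ent g=\int f\,P_t^*(\log g^{3/4})\,d\nu\le\tfrac12\int f\log\big(P_t^*(g^{3/4})\big)^2d\nu\le\tfrac12\Ent f .\qedhere
$$
\end{proof}

Finally, $I(U;Y)$ denotes mutual information, that is, the entropy of the law of $(U,Y)$ relative to the product of its marginals. It is lower semicontinuous under weak convergence. Let $U$ be square integrable and let $Z$ be an independent standard Gaussian vector. By \cite{GSV}, $I(U;U+Z)=\frac12\int_0^1\E|U-\E[U|\sqrt s\,U+Z]|^2ds$, and the integrand is non-increasing in $s$. Therefore
\begin{equation}\label{mmse}
\tfrac12\,\E\big|U-\E[U|U+Z]\big|^2\le I(U;U+Z)\le\tfrac12\,\E|U-\E U|^2 .
\end{equation}

\section{Convergence in Wasserstein distance}\label{s2}

\begin{thm}\label{main}
There is a numerical constant $c>0$ with the following property. Let $n\ge1$ and $L>0$, assume that $0\le\nabla^SA\le L\,\Id$ on $\R^n$, and let $\tau=\tau(A)$ be given by \eqref{tau}. Then
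$$
c\,\frac{\rho\,\tau}{L\log(4L/\tau)}\le C_W\le\min(\rho,\tau),
$$
where the left-hand side is $0$ if $\tau=0$. The lower bound also holds for $C_J$.
\end{thm}

In particular, consider a family of such equations in arbitrary dimensions, with a common $L$. It satisfies \eqref{decay} with a common positive rate if and only if $\rho$ and $\tau$ are bounded away from $0$ on the family.

We begin by comparing $C_W$ and $C_J$. The first assertion below is due to \cite{BGG} under slightly different integrability conditions, and we follow the duality argument sketched there.

\begin{prop}\label{link}
\begin{enumerate}
\item If $A\in L^2(\nu)$, then $C_J\le C_W$.
\item Assume that $A$ has polynomial growth and that all moments of $\nu$ are finite. If $\varphi$ is admissible and $\nabla^2\varphi$, $(\nabla^2\varphi)^{-1}$ are bounded, then $C_W\int|\nabla\varphi-x|^2d\nu\le J(\varphi)$. In particular $C_W\le\tau(A)$.
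\end{enumerate}
\end{prop}

\begin{proof}
Let $\nabla\varphi$ be a $\mathcal C^1$ diffeomorphism with $\varphi$ admissible, and let $\mu=\nabla\varphi\#\nu$. The functions $\bar g=|x|^2/2-\varphi$ and $g=|y|^2/2-\varphi^*$ are Kantorovich potentials for $(\nu,\mu)$. Hence, for every $\mu'$,
\begin{equation}\label{kant}
\tfrac12W_2^2(\mu',\nu)-\tfrac12W_2^2(\mu,\nu)\ge\int g\,d(\mu'-\mu).
\end{equation}
Moreover $-\cL g(\nabla\varphi(x))-\cL\bar g(x)$ is exactly the integrand of $J(\varphi)$.

1. Such data being dense for $W_2$, by \eqref{sync} we may assume that $M^{-1}\nu\le\mu_0\le M\nu$ for some $M$. The same bounds then hold for all $\mu_s$. Fix $t>0$ and take $\mu=\mu_t$.

For $k\in\{g,\bar g\}$ we have $k\in L^1(\nu)$ and $\nabla k\in L^2(\nu)$. Also $\cL k\le n+|A||\nabla k|$, and the right-hand side is in $L^1(\nu)$. Apply It\^o's formula to $k$ along the stationary process. The martingale term is square integrable, so $\cL k\in L^1(\nu)$ and $\int\cL k\,d\nu=0$. In the same way
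$$
\int g\,d(\mu_t-\mu_s)=\int_s^t\!\!\int\cL g\,d\mu_r\,dr .
$$
The inner integral is continuous in $r$, because $\mu_r$ is weakly continuous and $\mu_r\le M\nu$. By \eqref{kant},
$$
\limsup_{s\uparrow t}\frac{W_2^2(\mu_t,\nu)-W_2^2(\mu_s,\nu)}{2(t-s)}\le\int\cL g\,d\mu_t+\int\cL\bar g\,d\nu=-J(\varphi)\le-C_JW_2^2(\mu_t,\nu).
$$
Since $t\mapsto W_2(\mu_t,\nu)$ is continuous, it decays at rate $C_J$.

2. Take $\mu_0=\mu$. Now $\cL g$ and $\cL\bar g$ have polynomial growth, and all moments of $\mu_t$ are locally bounded in time. So \eqref{kant} gives $\frac12W_2^2(\mu_t,\nu)-\frac12W_2^2(\mu_0,\nu)\ge-tJ(\varphi)+o(t)$, which we compare with \eqref{decay} as $t\to0$. The choice $\varphi=|x|^2/2+a\cdot x$ gives $C_W\le\tau(A)$.
\end{proof}

The inequality $C_J\le\rho$ is proved in \cite{BGG} for gradient drifts. The next argument does not use reversibility. It also gives a lower bound on $\rho$ that we need later.

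\begin{prop}\label{tal}
We have $C_W\le\rho$. If $A$ is monotone and $\|P_h\|_{2\to4}\le1$ for some $h>0$, then $\rho\ge1/(60h)$.
\end{prop}

\begin{proof}
Let $f$ be a probability density with $\log f$ bounded, let $h>0$, and put $g=P_hf$. The measures $f\nu$ and $(g\nu)P_h$ are the mixtures, with respect to $g(x)\,d\nu(x)$, of $f\,P_h(x,\cdot)/g(x)$ and of $P_h(x,\cdot)$. By \eqref{local} and the convexity of $W_2^2$,
$$
W_2^2(f\nu,(g\nu)P_h)\le2\sigma_h^2\,(\Ent f-\Ent g).
$$
Put $e_j=\Ent(P_{jh}f)$ and $w_j=W_2((P_{jh}f)\nu,\nu)$. The sequence $(w_j)$ is bounded, since $P_{jh}f\le\sup f$. The triangle inequality gives
\begin{equation}\label{rec}
w_j\le\sigma_h\sqrt{2(e_j-e_{j+1})}+e^{-C_Wh}\,w_{j+1}.
\end{equation}
If $C_W>0$, we iterate \eqref{rec} and use the Cauchy-Schwarz inequality to get $w_0^2\le2\sigma_h^2e_0/(1-e^{-2C_Wh})$. As $h\to0$ this becomes $w_0^2\le2e_0/C_W$. So $C_W\le\rho$, which is trivial if $C_W\le0$.

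Under the second hypothesis, $C_W\ge0$, $\sigma_h^2=2h$, and $e_j\le(2/3)^je_0$ by Lemma~\ref{sdpi}. Then $P_{jh}f\to1$ in $L^1(\nu)$ while staying bounded, so $w_j\to0$. Now \eqref{rec} yields $w_0^2\le4he_0\,(1-\sqrt{2/3})^{-2}\le120\,he_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{general}]
Both $C_W$ and $C_J$ are non-negative, and $C_W\le\rho$. So we may assume that $\rho>0$. Comparing $m_A(x,0)$ with $m_A(x,e)$ for unit vectors $e$ shows that $|A(x)|=O(1+|x|^2)$. Proposition~\ref{link} then gives $C_J\le C_W\le\tau$.

Let $\bar x$ be the mean of $\nu$. By stationarity and the Poincar\'e inequality,
$$
n=\int m_A(x,\bar x)\,d\nu\le L\int|x-\bar x|^2d\nu\le\frac{Ln}\rho .
$$
Thus $\rho\le L$, and the lower bound is Theorem~\ref{general} with $\lambda=0$ and $A_0=A$.
\end{proof}

\section{The $WJ$ inequality}\label{s3}

\subsection{The diffusion term}

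For a matrix $M$, let $|M|_*$ be the sum of its singular values and $|M|_{HS}$ its Hilbert-Schmidt norm. Define
$$
\Psi(M)=\inf\big\{|M_1|_*+|M_2|_{HS}^2\ ;\ M=M_1+M_2\big\}.
$$
This function is convex and continuous. For $s\ge0$ and $\|Q\|_{op}\le1$ it satisfies
\begin{equation}\label{psi}
\Psi(sMQ)\le\max(s,s^2)\,\Psi(M),\qquad\Psi(M+M')\le\Psi(M)+|M'|_* .
\end{equation}
For $d>0$ we have $\min(|d-1|,|d-1|^2)\le2(d+d^{-1}-2)$. Hence, if $\varphi$ is admissible and $u=\nabla\varphi-x$,
\begin{equation}\label{psiD}
\int\Psi(\nabla u)\,d\nu\le2D(\varphi).
\end{equation}

\begin{thm}\label{decoupling}
Assume that $\rho>0$ and $\nabla^SA\ge-\frac\rho8\,\Id$. Let $u:\R^n\to\R^n$ be $\mathcal C^1$ and in $L^2(\nu)$, and let $X$ have law $\nu$. Then
$$
W_2^2\big(\mathrm{law}(X,u(X)),\ \nu\otimes(u\#\nu)\big)\le\frac{c_0}\rho\int\Psi(\nabla u)\,d\nu,\qquad c_0=5\cdot10^4 .
$$
\end{thm}

The proof is in Section~\ref{s34}. Take $u=\nabla\varphi-x$. The theorem says that the optimal pair $(X,X+u(X))$ is at squared distance $O(D(\varphi)/\rho)$ from a pair $(X',X'+U')$ in which the shift $U'$ is independent of $X'$. The shift has to be random. Indeed, when $u$ is close to a step function of large height, $D(\varphi)$ is linear in the height while the variance of $u$ is quadratic.

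\subsection{Sufficient conditions}

For any vector field $A_0$, we define $\tau(A_0)$ by \eqref{tau}, with the stationary measure $\nu$ of $A$.

\begin{thm}\label{general}
Assume that $\rho>0$ and that
$$
\nabla^SA\ge\lambda\,\Id+\nabla^SA_0,\qquad0\le\nabla^SA_0\le L\,\Id,
$$
for some $\lambda\ge-\rho/8$ and some $\mathcal C^1$ vector field $A_0$ with $\tau_0=\tau(A_0)>0$. Then
$$
C_J\ge\lambda+c\,\frac{\rho\,\tau_0}{(\rho+L)\log(4L/\tau_0)} .
$$
\end{thm}

Since the antisymmetric part of $\nabla A_0$ is not controlled, it is not obvious that $m_{A_0}$ is stable when its arguments move. The next lemma provides enough stability, at the price of shortening the segment.

\begin{lem}\label{para}
If $0\le\nabla^SA_0\le L\,\Id$ and $m=m_{A_0}$, then for all $x,x',a,a'\in\R^n$
$$
m\big(x'+\tfrac{a'}4,\,x'+\tfrac{a'}2\big)\le m(x,x+a)+6L\,\big(|x-x'|^2+|a-a'|^2\big).
$$
\end{lem}

\begin{proof}
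If $z+z'=x+y$, expanding both sides gives the parallelogram identity
$$
m(x,z)+m(z,y)+m(y,z')+m(z',x)=m(x,y)+m(z,z').
$$
As $0\le m(p,q)\le L|p-q|^2$, it follows that $m(x,z)\le m(x,y)+L|2z-x-y|^2$ for all $x,y,z$. Put $z=x'+a'/2$ and $w=x'+a'/4$. Two applications of this inequality give
$$
m(x,z)\le m(x,x+a)+L\,|2(x'-x)+a'-a|^2,\qquad m(z,w)\le m(z,x)+L\,|x'-x|^2 .
$$
Add them and use $|2\xi+\zeta|^2\le5(|\xi|^2+|\zeta|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\varphi$ be admissible. Put $u=\nabla\varphi-x$, $m=m_{A_0}$, $D=D(\varphi)$, and
$$
W^2=\int|u|^2d\nu,\qquad M=\int m(x,x+u(x))\,d\nu .
$$
Then $J(\varphi)\ge\lambda W^2+D+M$. For independent $X'$ and $U'$, with laws $\nu$ and $u\#\nu$, define
$$
F(s)=\E\big[(A_0(X'+sU')-A_0(X'))\cdot U'\big].
$$
By independence and the definition of $\tau_0$, we have $\tau_0\,sW^2\le F(s)\le L\,sW^2$ for $s>0$.

Fix $s\in(0,1]$ and apply Theorem~\ref{decoupling} to $su$. By \eqref{psi} and \eqref{psiD}, the pair $(X',U')$ can be coupled with a variable $X$ of law $\nu$ so that
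$$
\E\big[|X-X'|^2+|su(X)-sU'|^2\big]\le2c_0\,sD/\rho .
$$
By monotonicity, $m(x,x+su)\le s\,m(x,x+u)$. Use Lemma~\ref{para} with $a=su(X)$ and $a'=sU'$, and take expectations:
$$
\frac s4\,\big(F(s/2)-F(s/4)\big)\le sM+12\,c_0\,sLD/\rho .
$$
Divide by $s/4$ and sum over $s=1,\frac12,\dots,2^{1-N}$, where $N=\lceil\log_2(2L/\tau_0)\rceil$. The left-hand sides add up to
$$
F(1/2)-F(2^{-N-1})\ge\big(\tfrac12\tau_0-2^{-N-1}L\big)W^2\ge\tfrac14\tau_0W^2 .
$$
Hence $\tau_0W^2\le16N\,(1+12c_0L/\rho)\,(D+M)$. Since $N\le\log_2(4L/\tau_0)$, the theorem follows.
\end{proof}

\begin{rem}
Suppose that $\nabla^SA(x)\ge\mathrm{diag}(b'(x_1),\dots,b'(x_n))$, where $0\le b'\le K$ and $b'=K$ outside $[-1,1]$. The drift may then be degenerate along every coordinate hyperplane, so \cite[Prop.~3.4]{BGG} does not apply. Take $A_0(x)=(b(x_i))_i$. Then $\tau_0\ge Kq$ with $q=\min_i\inf_{z\in\R}\nu(|x_i-z|\ge1)$, and
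$$
C_J\ge c\,\min(\rho,K)\,\frac q{\log(4/q)} .
$$
Besides $\rho$, only the one-dimensional marginals of $\nu$ are involved.
\end{rem}

We now turn to the setting of \cite[Prop.~3.4]{BGG}, where neither an upper bound on $\nabla^SA$ nor a hypothesis on $\rho$ is needed.

\begin{thm}\label{ball}
Assume that $A$ is monotone and that $\nabla^SA(x)\ge K\,\Id$ for $|x|\ge R$, with $K,R>0$. Then
$$
C_J\ge c\,\min(K,R^{-2})\,\nu(|x|\ge3R).
$$
If $A\in L^2(\nu)$, for instance if $A$ has polynomial growth, the same bound holds for $C_W$.
\end{thm}

The required bound on $\rho$ is the next proposition, proved in Section~\ref{s35}. For gradient drifts a stronger statement is in \cite[Th.~2.3 and Rem.~2.5]{Lu}.

\begin{prop}\label{diss}
If $A$ is monotone and $m_A(x,y)\ge K|x-y|^2$ whenever $|x-y|\ge R$, then $\rho\ge c\min(K,R^{-2})$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ball}]
By \cite[Lemma~3.12]{BGG}, $m_A(x,y)\ge\frac K3|x-y|^2$ if $|x|\ge2R$ or $|y|\ge2R$. This is so in particular if $|x-y|\ge4R$, and Proposition~\ref{diss} gives $\rho\ge c\min(K,R^{-2})$.

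Let $\varphi$ be admissible and $u=\nabla\varphi-x$. Put $U=u(X)$, and couple $(X,U)$ with $(X',U')$ as in Theorem~\ref{decoupling}. On the event $\{|X'|\ge3R\}$ there are two cases. Either $m_A(X,X+U)\ge\frac K3|U|^2$, or else $|X|<2R$ and $|U|<4R\le4|X-X'|$. In both cases
$$
|U'|^2\le2|U|^2+2|U-U'|^2\le\frac6K\,m_A(X,X+U)+32\big(|X-X'|^2+|U-U'|^2\big).
$$
Integrate over this event, which is independent of $U'$:
$$
\nu(|x|\ge3R)\int|u|^2d\nu\le\frac6K\int m_A(x,x+u)\,d\nu+\frac{64c_0}\rho\,D(\varphi).
$$
This is the bound on $C_J$. The last assertion follows from Proposition~\ref{link}.
\end{proof}

\subsection{Optimality}

In the examples below, a fast rotation changes the stationary measure but leaves $m_A$ unchanged.

\begin{prop}\label{sharp}
For every large enough $L$ there are a dimension $n$ and a smooth drift $A$ on $\R^n$ such that $0\le\nabla^SA\le L\,\Id$ and
$$
\tau(A)\ge1,\qquad\rho\ge\frac{c_1}{\log L},\qquad C_W\le c_2\,\frac{\log L}L .
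$$
\end{prop}

For these drifts Theorem~\ref{main} gives $C_W\ge c/(L\log^2L)$. So the theorem is sharp up to logarithms, and $L^{-1}$ cannot be replaced by a slower power in a bound of this type.

\begin{proof}
{\bf 1.} Define $r$ by $L=2/p$, where $p=\gamma([r+1/r,\infty))$ and $r$ is large. Note that $r^2\le2\log L$. Let $g$ be a smooth odd function on $\R$ with $0\le g'\le L$, such that $g=0$ on $[-r,r]$ and $g'(s)=L$ for $|s|\ge r+1/r$.

We work on $\R^{2k}=\mathbb C^k$. Let $\Lambda x=(i\omega_jx_j)_j$, with rationally independent $\omega_1,\dots,\omega_k$. Let $\theta=k^{-1/2}(1,\dots,1)$ and $s(x)=\theta\cdot x$. For $\Omega>0$ define
$$
A(x)=\Omega\Lambda x+x+\big(g(s(x))-s(x)\big)\,\theta .
$$
Then $\nabla^SA=\Id-\theta\otimes\theta+g'(s)\,\theta\otimes\theta$ lies between $0$ and $L\,\Id$, and
\begin{equation}\label{mex}
m_A(x,y)\ge\tfrac12|x-y|^2-2(r+1)^2 .
\end{equation}
So there is an invariant measure $\nu$ with finite moments. Proposition~\ref{diss}, with $K=1/4$ and $R=3(r+1)$, gives $\rho\ge c_1/\log L$.

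{\bf 2.} We claim that the law of $s$ under $\nu$ can be made arbitrarily close to $\gamma$ in the weak topology, by choosing $k$ and then $\Omega$ large.

Couple the stationary process $X_t$ synchronously with the stationary process $Y_t$ of the drift $\Omega\Lambda y+y$, whose invariant measure is $\gamma$. From \eqref{mex} and $|g(s)-s|\le L|s|$ we get
$$
\frac12\frac d{dt}|X_t-Y_t|^2\le-\frac14|X_t-Y_t|^2+2(r+1)^2+L^2s(Y_t)^2 .
$$
Thus $W_2^2(\nu,\gamma)\le\beta:=8(r+1)^2+4L^2$ for all $k$ and $\Omega$.

Fix $k$ and let $\bar\nu$ be a weak limit point of $\nu$ as $\Omega\to\infty$. Then $W_2^2(\bar\nu,\gamma)\le\beta$. Dividing $\int\cL f\,d\nu=0$ by $\Omega$ shows that $\int\Lambda x\cdot\nabla f\,d\bar\nu=0$ for $f\in\mathcal C_c^\infty$. Hence $\bar\nu$ is invariant under the group $(e^{t\Lambda})$. By Kronecker's theorem it is invariant under the whole torus of coordinatewise rotations.

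Apply one uniform random element of this torus to both components of an optimal coupling of $\bar\nu$ and $\gamma$. The resulting coupling $(X,Y)$ satisfies
$$
\E|s(X)-s(Y)|^2=\frac1{2k}\,\E|X-Y|^2\le\frac\beta{2k},
$$
which proves the claim. We may therefore fix $k$ and $\Omega$ so that
$$
\nu(\pm s\ge r+1/r)\ge p/2,\qquad\nu(|s|\ge r-1/r)\le3\,\gamma([r-1/r,\infty))\le c_3\,p\le1/2 .
$$

{\bf 3.} Write $a=a_\perp+\alpha\theta$ with $a_\perp\perp\theta$. If $\alpha\ge0$, then $g(s+\alpha)-g(s)=L\alpha$ on $\{s\ge r+1/r\}$. The case $\alpha\le0$ is symmetric. Hence $\int m_A(x,x+a)\,d\nu\ge|a_\perp|^2+Lp\,\alpha^2/2=|a|^2$, that is, $\tau(A)\ge1$.

{\bf 4.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ for $|s|\le r-1/r$, $\chi=0$ for $|s|\ge r-1/(2r)$, and $|\chi'|\le4r$. Choose $\varphi$ with $\nabla\varphi(x)=x+\chi(s(x))\,\theta/(8r)$.

Wherever $\nabla\varphi(x)\ne x$, both $s(x)$ and $s(\nabla\varphi(x))$ lie in $[-r,r]$. So $m_A(x,\nabla\varphi(x))=0$ everywhere. At most one eigenvalue of $\nabla^2\varphi$ differs from $1$. It lies in $[\frac12,\frac32]$, and it equals $1$ for $|s|\le r-1/r$. Therefore $J(\varphi)\le c_3p/2$, whereas $\int|\nabla\varphi-x|^2d\nu\ge1/(128r^2)$. By Proposition~\ref{link}, $C_W\le64\,c_3\,r^2p\le c_2\log L/L$.
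\end{proof}

\begin{rem}
The last factor in Theorem~\ref{ball} cannot be dropped, even for $n=2$. Let $U$ be smooth, radial and convex, with $U=0$ for $|x|\le R/2$, $\nabla^2U\le\Id$ everywhere, and $\nabla^2U\ge\frac14\Id$ for $|x|\ge R$. Take
$$
A(x)=\Omega\,(-x_2,x_1)+(0,x_2)+\nabla U(x).
$$
The hypotheses hold with $K=1/4$. Small translations along the first axis give $C_W\le\tau(A)\le\nu(|x|\ge R/2)$.

As $\Omega\to\infty$ the measures $\nu$ are tight, because $\int A\cdot x\,d\nu=2$. Any limit point is rotation invariant, as above. Testing against radial functions shows that it is stationary for the averaged drift $x/2+\nabla U$, so it is proportional to $e^{-|x|^2/4-U}$. Hence $C_W\le2e^{-R^2/16}$ for large $\Omega$.
\end{rem}

\subsection{Proof of Theorem~\ref{decoupling}}\label{s34}

We first treat the Gaussian measure, in Wasserstein distance and then in entropy. In the next two lemmas $v:\R^N\to\R^n$ is $\mathcal C^1$ and Lipschitz, and $G,G'$ in $\R^N$ and $Z$ in $\R^n$ are independent standard Gaussian vectors.

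\begin{lem}\label{g1}
Let $\Pi$ be the law of $(G,v(G))$ and let $\Pi_\infty=\gamma\otimes(v\#\gamma)$. Then
$$
W_2^2(\Pi,\Pi_\infty)\le160\,\E\Psi(\nabla v(G)).
$$
\end{lem}

\begin{proof}
{\bf 1.} Put $\delta=W_2(\Pi,\Pi_\infty)$. We use the classical fact that Kantorovich potentials are $\mathcal C^{1,1}$ at the middle of a geodesic.

Let $(z_0,z_1)$ be an optimal coupling of $\Pi_\infty$ and $\Pi$, and put $\xi=z_1-z_0$ and $\bar z=(z_0+z_1)/2$. There is a lower semicontinuous convex function $\chi$ on $\R^{N+n}$ with $z_1\in\partial\chi(z_0)$ almost surely \cite[Th.~5.10]{Vi}. The Legendre transform $\psi$ of $\frac12\chi+\frac14|z|^2$ is convex with a $2$-Lipschitz gradient, and $\nabla\psi(\bar z)=z_0$.

The function $k=|z|^2-2\psi$ therefore satisfies $-2\,\Id\le\nabla^2k\le2\,\Id$ and $\nabla k(\bar z)=\xi$. Taylor's formula at $\bar z$ gives $k(z_1)-k(z_0)\ge|\xi|^2/2$ and $|\nabla k(z_0)|\le2|\xi|$. Thus
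\begin{equation}\label{k}
\int k\,d\Pi-\int k\,d\Pi_\infty\ge\frac{\delta^2}2,\qquad\|\nabla k\|_{L^2(\Pi_\infty)}\le2\delta .
\end{equation}

{\bf 2.} Write points of $\R^{N+n}$ as $(x,a)$. Let $\Pi_t$ be the law of $(e^{-t}G+\sqrt{1-e^{-2t}}\,G',\,v(G))$. The Ornstein-Uhlenbeck flow in the variable $x$ preserves $\Pi_\infty$ and does not increase $W_2$, so $W_2(\Pi_t,\Pi_\infty)\le\delta$. Since $\nabla k$ is $2$-Lipschitz, \eqref{k} gives
\begin{equation}\label{k2}
\|\nabla k\|_{L^2(\Pi_t)}\le4\delta .
\end{equation}

Let $k_t(x,a)=\E\,k(e^{-t}x+\sqrt{1-e^{-2t}}\,G',a)$. For $t>0$ the field $\nabla_xk_t$ is $\mathcal C^1$ in $(x,a)$, and the mixed derivative is the $n\times N$ matrix
$$
\Theta_t(x,a)=\nabla_x\nabla_ak_t(x,a)=\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\;\E\big[\nabla_ak(e^{-t}x+\sqrt{1-e^{-2t}}\,G',a)\otimes G'\big].
$$
Because $\nabla_ak$ is $2$-Lipschitz, $\|\Theta_t\|_{op}\le2e^{-t}$. By Bessel's inequality and \eqref{k2},
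$$
\Big(\int|\Theta_t|_{HS}^2\,d\Pi\Big)^{1/2}\le\frac{4\delta\,e^{-t}}{\sqrt{1-e^{-2t}}} .
$$
So $\Theta=\int_0^\infty\Theta_t\,dt$ satisfies $\|\Theta\|_{op}\le2$ and $\int|\Theta|_{HS}^2\,d\Pi\le4\pi^2\delta^2\le40\,\delta^2$.

{\bf 3.} Gaussian integration by parts for the field $x\mapsto(\nabla_xk_t)(x,v(x))$ gives
$$
\frac d{dt}\int k\,d\Pi_t=\int(\Delta_xk_t-x\cdot\nabla_xk_t)\,d\Pi=-\E\,\big\langle\Theta_t(G,v(G)),\nabla v(G)\big\rangle_{HS}.
$$
We integrate over $t\in(0,\infty)$ and use \eqref{k} to obtain $\delta^2/2\le\E\langle\Theta,\nabla v\rangle_{HS}$. For every decomposition $M=M_1+M_2$,
$$
\langle\Theta,M\rangle_{HS}\le2|M_1|_*+40|M_2|_{HS}^2+\tfrac1{160}|\Theta|_{HS}^2 .
$$
Hence $\delta^2/2\le40\,\E\Psi(\nabla v)+\delta^2/4$.
\end{proof}

\begin{lem}\label{g2}
We have $I(G;v(G)+Z)\le280\,\E\Psi(\nabla v(G))$.
\end{lem}

\begin{proof}
Put $Y=v(G)+Z$ and $\mathcal I(v)=I(G;Y)$. The vectors $G_\pm=(G\pm G')/\sqrt2$ are independent and standard.

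Consider the Markov kernel that sends $z=(x,a)$ to $\mathcal N(x/\sqrt2,\frac12\Id)\otimes\mathcal N(a,\Id)$. It maps $\Pi$ to the law of $(G_+,Y)$, and it maps $\Pi_\infty$ to the product of the marginals of that law. The relative entropy between its values at $z$ and $z'$ is $|z-z'|^2/2$. By joint convexity of the entropy and Lemma~\ref{g1},
$$
I(G_+;Y)\le\tfrac12W_2^2(\Pi,\Pi_\infty)\le80\,\E\Psi(\nabla v(G)).
$$

Since $G_+$ and $Y$ are independent given $G$, the chain rule gives $I(G;Y)=I(G_+;Y)+I(G;Y|G_+)$. Define $v_z(w)=v((z+w)/\sqrt2)$, so that $v(G)=v_{G_+}(G_-)$. We obtain
$$
\mathcal I(v)\le80\,\E\Psi(\nabla v(G))+\E\,\mathcal I(v_{G_+}),
$$
and by \eqref{psi}
$$
\E\Psi(\nabla v_{G_+}(G_-))\le2^{-1/2}\,\E\Psi(\nabla v(G)).
$$
Now iterate. After $j$ steps the remainder involves maps with Lipschitz constant at most $2^{-j/2}\Lip(v)$. By \eqref{mmse} and the Gaussian Poincar\'e inequality it is at most $n2^{-j-1}\Lip(v)^2$, which tends to $0$. Finally $80/(1-2^{-1/2})\le280$.
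\end{proof}

\begin{proof}[Proof of Theorem~\ref{decoupling}]
{\bf 1.} We may assume that $u$ has compact support. Indeed, let $u_R=\chi(\cdot/R)\,u$, where $\chi$ is a smooth cut-off function with values in $[0,1]$. Then $u_R\to u$ in $L^2(\nu)$, so the left-hand side of the theorem converges. By \eqref{psi}, $\Psi(\nabla u_R)\le\Psi(\nabla u)+\|\nabla\chi\|_\infty|u|/R$.

{\bf 2.} Take $\lambda=-\rho/8$ and choose $t$ with $e^{2\lambda t}=1/2$. Then $\sigma_t^2=8/\rho$, and the exponent in \eqref{harnack} is $\rho|x-y|^2/4$. We combine the Harnack and Talagrand inequalities, in the manner of \cite{BGL}. For $f>0$ with $\log f$ bounded,
$$
4\log P_tf(x)\le\inf_y\Big\{2\log P_t(f^2)(y)+\frac\rho2|x-y|^2\Big\}.
$$
By \eqref{dual} and Jensen's inequality,
$$
\int(P_tf)^4d\nu\le\exp\Big(2\int\log P_t(f^2)\,d\nu\Big)\le\Big(\int f^2d\nu\Big)^2 .
$$
So $\|P_t\|_{2\to4}\le1$.

{\bf 3.} Let $(X_s)$ be the stationary process. Put $X=X_t$ and $Y=\sqrt\rho\,u(X)+Z$, with $Z$ an independent standard Gaussian vector. The quantity $I=I(X;Y)=I(\sqrt\rho\,u(X);Y)$ is finite by \eqref{mmse}.

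Given $Y=y$, the law of $X$ is $f_y\nu$, where $f_y$ is proportional to $e^{-|y-\sqrt\rho\,u|^2/2}$. The law of $X_0$ given $Y=y$ is $(P_tf_y)\nu$. Lemma~\ref{sdpi} gives
$$
I(X_0;Y)=\E\,\Ent(P_tf_Y)\le\tfrac23\,\E\,\Ent f_Y=\tfrac23\,I .
$$
By the chain rule $I=I(X_0;Y)+I(X;Y|X_0)$. Hence $I\le3\,I(X;Y|X_0)$.

{\bf 4.} Fix $x$, and let $\Phi_N$ be given by Lemma~\ref{image}. Apply Lemma~\ref{g2} to $v=\sqrt\rho\,u\circ\Phi_N$. Since $\sqrt\rho\,\sigma_t=\sqrt8$, \eqref{psi} gives $\Psi(\nabla v)\le8\,\Psi(\nabla u)\circ\Phi_N$. The function $\Psi(\nabla u)$ is bounded and continuous, and mutual information is lower semicontinuous. Letting $N\to\infty$ we find
$$
I(X;Y|X_0=x)\le2240\,P_t[\Psi(\nabla u)](x).
$$
Integrating in $x$ and using Step 3, we get $I\le6720\int\Psi(\nabla u)\,d\nu$.

{\bf 5.} Given $Y=y$, let $(X,X')$ be an optimal coupling of $f_y\nu$ and $\nu$, chosen measurably in $y$. Let $\tilde X$ have law $f_y\nu$ and be conditionally independent of $(X,X')$. Put $U'=u(\tilde X)$.

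The conditional law of $X'$ given $(Y,\tilde X)$ is $\nu$. So $(X',U')$ has law $\nu\otimes(u\#\nu)$. By Talagrand's inequality and \eqref{mmse},
$$
\E|X-X'|^2\le\frac2\rho\,I,\qquad
\E|u(X)-U'|^2=2\,\E\big|u(X)-\E[u(X)|Y]\big|^2\le\frac4\rho\,I .
$$
The sum is at most $6I/\rho$, and $6\cdot6720\le c_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{diss}}\label{s35}

We prove Gaussian concentration and then pass to hypercontractivity through the Harnack inequality. The second step follows the argument of \cite{W97}; see \cite{Mi} for dimension-free statements of this kind in the reversible case. Put $\ell=\max(R,K^{-1/2})$.

\medskip

{\bf 1.} Synchronous solutions starting from $x$ and $y$ are at distance at most $\max(R,e^{-Kt}|x-y|)$ at time $t$. Take $t=1/K$. Let $f_0$ be bounded and $1$-Lipschitz, and define
$$
f_{j+1}(x)=\inf_y\big\{P_tf_j(y)+e^{-j-1}|x-y|\big\}.
$$
Then $f_j$ is $e^{-j}$-Lipschitz, and $|P_tf_j(x)-P_tf_j(y)|\le e^{-j}R+e^{-j-1}|x-y|$. Consequently $P_tf_j-e^{-j}R\le f_{j+1}\le P_tf_j$. For $\theta\ge0$, invariance and \eqref{local} give
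$$
\int e^{\theta f_j}d\nu\le\exp\big(\theta^2e^{-2j}/K+\theta Re^{-j}\big)\int e^{\theta f_{j+1}}d\nu .
$$
The $f_j$ are uniformly bounded, their Lipschitz constants tend to $0$, and $\int f_j\,d\nu\le\int f_0\,d\nu$. Letting $j\to\infty$ we obtain
\begin{equation}\label{conc}
\log\int e^{\theta(f_0-\int f_0\,d\nu)}d\nu\le2\theta^2\ell^2+2\theta\ell .
\end{equation}
By truncation this holds for all $1$-Lipschitz $f_0$. Applied to $\pm f_0$, it shows that the variance of $f_0$ is at most $c_4^2\ell^2$. Applied to $\pm d(\cdot,E)$, it shows that $\int e^{d(x,E)^2/t_1}d\nu\le c_5$ whenever $\nu(E)\ge1/2$, for a suitable $t_1=c_6\ell^2$.

\medskip

{\bf 2.} Let $f\ge0$ be bounded with $\|f\|_2=1$. The set $E=\{P_{t_1}(f^2)\le2\}$ has measure at least $1/2$. By \eqref{harnack}, $(P_{t_1}f)^4\le4\,e^{d(\cdot,E)^2/t_1}$. Hence $\|P_{t_1}\|_{2\to4}\le c_7$.

Write $Q_sf=P_sf-\int f\,d\nu$. The bound $\Lip(P_sf)\le\|f\|_\infty/\sqrt{2s}$ gives $\|Q_s\|_{\infty\to2}\le c_4\ell/\sqrt{2s}$. Also $\|Q_s\|_{2\to2}\le1$. By interpolation, $\|Q_s\|_{4\to2}\le c_8(\ell^2/s)^{1/4}$. Since $Q_{2t_1+s}=P_{t_1}Q_sP_{t_1}$, there is $h=c_9\ell^2$ such that $\|Q_h\|_{2\to4}\le1/2$.

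\medskip

{\bf 3.} Let $f=b+g$ with $b=\int f\,d\nu$. The function $w=P_hg$ has mean zero and $\|w\|_4\le\|g\|_2/2$. Using $4|b||w|^3\le2b^2w^2+2w^4$ we get
$$
\int(b+w)^4d\nu\le b^4+8b^2\|w\|_4^2+3\|w\|_4^4\le\big(b^2+\|g\|_2^2\big)^2=\|f\|_2^4 .
$$
Thus $\|P_h\|_{2\to4}\le1$, and Proposition~\ref{tal} gives $\rho\ge1/(60\,c_9\ell^2)$. \hfill$\square$

\end{document}
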